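\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}

\begin{document}

\title[Two-periodic elliptic helices]{Two-periodic elliptic helices: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

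\begin{abstract}
Let $X$ be an elliptic curve over an algebraically closed field. Chan and Nyman determined which pairs of simple vector bundles on $X$ extend to a two-periodic elliptic helix. We give a short, self-contained proof of their theorem. One extension argument shows that the required mutations exist, are simple and can be reversed, and one quadratic identity controls their ranks.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and a smooth elliptic curve $X$ over $k$. A line bundle $\cL$ of degree two presents $X$ as a double cover of $\mathbb{P}^1$, and the Euler sequences on $\mathbb{P}^1$ pull back to exact sequences
$$
0 \longrightarrow \cL^{i-1} \longrightarrow \Hom(\cL^{i},\cL^{i+1}) \otimes \cL^{i} \longrightarrow \cL^{i+1} \longrightarrow 0 .
$$
A two-periodic elliptic helix is a sequence of simple sheaves linked by exact sequences of this shape (Definition \ref{def.helix}). Elliptic helices of period three go back to Bondal and Polishchuk \cite{bp}. Those of period two were used by Chan and Nyman to map noncommutative elliptic curves to noncommutative projective lines \cite{CN}, and were classified by them in \cite[Theorems 1.2 and 3.1]{two}. (For period three, see their more recent paper \cite{three}.) Our aim is a simpler proof of that classification, which reads as follows.

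\begin{theorem}[Chan--Nyman] \label{thm.main}
Let $\cE_{-1}, \cE_0$ be simple vector bundles on $X$, of ranks $r_{-1}, r_0$ and degrees $d_{-1}, d_0$, with $d_{-1}/r_{-1}<d_0/r_0$. Put $d=\dim \Hom(\cE_{-1},\cE_0)$. The pair $(\cE_{-1},\cE_0)$ extends to a two-periodic elliptic helix exactly when one of the following holds:
\begin{itemize}
\item $d=2$, $r_{-1}=r_0=1$ and $d_0=d_{-1}+2$;
\item $d>2$ and $dr_{-1}r_0-r_{-1}^2-r_0^2>0$.
\end{itemize}
\end{theorem}

The proof in \cite{two} has a geometric half and a numerical half. The geometric half is quoted from the study of mutability in \cite[Sections 6 and 7]{morph}. By \cite[Lemma 7.6]{morph}, the pair extends if and only if the recurrence $r_{i-1}+r_{i+1}=dr_i$ produces only positive numbers. The numerical half decides when this happens. It treats $d=1$, $d=2$ and $d>2$ separately, using a Jordan basis in the second case and estimates for an eigenvector expansion in the third.

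We replace the geometric half by Lemma \ref{lem.mutation}. What the lemma says is known: see \cite{kul}, \cite[Section 7]{bp} and especially \cite[Theorem 6.6]{morph} for mutations on elliptic curves. It can also be deduced from the theorem of Seidel and Thomas that spherical twists are autoequivalences of the derived category \cite{st}. The point here is that all its conclusions follow from one short argument with sheaves, using only Serre duality and the vanishing of $\Ext^2$. The first step of that argument is a device of Happel and Ringel \cite[Lemma 4.1]{hr}.

We replace the numerical half by the identity
$$
r_{i-1}r_{i+1}=r_i^2+D, \qquad \text{where } D=dr_{-1}r_0-r_{-1}^2-r_0^2 ,
$$
which is Cassini's identity for the recurrence. At a term of least rank it gives $D \geq 0$. Conversely, if $D\geq 0$, it passes positivity from each rank to the next. Thus the recurrence need not be solved, and a single criterion covers every $d$ (Theorem \ref{thm.uniform}). The invariance of $D$ and the choice of a term of least rank both occur in \cite[Section 6]{two}, where they are applied after the classification in order to count numerical classes. Here they are used to prove the classification itself.

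\medskip
\noindent{\it Notation and conventions:} Sheaves are coherent sheaves on $X$. A sheaf $\cE$ is {\it simple} if $\End \cE=k$. The dual of a vector bundle $\cE$ is $\cE^*$, and its slope is $\mu(\cE)=\deg \cE/\rk \cE$.

\section{Definitions and basic properties of simple bundles}

Since $X$ is a smooth curve, $\Ext^j$ vanishes for $j \geq 2$. Since it has genus one, Serre duality is an isomorphism $\Ext^1(\cE,\cF) \cong \Hom(\cF,\cE)^*$, natural in both sheaves, and the Riemann--Roch formula is
$$
\chi(\cE,\cF) := \dim \Hom(\cE,\cF)-\dim \Ext^1(\cE,\cF) = \rk \cE \deg \cF-\deg \cE \rk \cF .
$$
In particular $\chi$ is alternating, and for nonzero bundles $\chi(\cE,\cF)$ has the sign of $\mu(\cF)-\mu(\cE)$.

Let $\cE$ be simple. We call an exact sequence
\begin{equation} \label{eqn.eval}
0 \longrightarrow \cK \longrightarrow \cE^{\oplus n} \longrightarrow \cF \longrightarrow 0
\end{equation}
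an {\it evaluation sequence} if the induced map $k^n=\Hom(\cE,\cE^{\oplus n}) \to \Hom(\cE,\cF)$ is bijective. Equivalently, the surjection in (\ref{eqn.eval}) is the evaluation map $\Hom(\cE,\cF) \otimes \cE \to \cF$, written in some basis. The sheaf $\cK$ is then the {\it left mutation} of $\cF$ through $\cE$.

\begin{definition} \label{def.helix}
A {\it two-periodic elliptic helix} is a sequence $(\cE_i)_{i \in \mathbb{Z}}$ of simple sheaves such that
\begin{enumerate}
\item $\Ext^1(\cE_i,\cE_j)=0$ whenever $i<j$, and
\item for each $i$ there is an evaluation sequence
\begin{equation} \label{eqn.helix}
0 \longrightarrow \cE_{i-1} \longrightarrow \cE_i^{\oplus n_i} \longrightarrow \cE_{i+1} \longrightarrow 0 .
\end{equation}
\end{enumerate}
\end{definition}

This agrees with the definition in \cite[Section 2]{two}. The terms are there required to be elliptically exceptional, which on $X$ is the same as simple, by Serre duality.

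We need two classical facts going back to Atiyah \cite{ati}. The second serves only to spell out the case $d=2$. The usual proofs are included for completeness.

\begin{lemma} \label{lem.standard}
\begin{enumerate}
\item If $\cE,\cF$ are simple bundles with $\mu(\cE)<\mu(\cF)$, then $\Hom(\cF,\cE)=0=\Ext^1(\cE,\cF)$. Hence $\dim \Hom(\cE,\cF)=\chi(\cE,\cF)>0$.
\item A simple bundle of rank two has odd degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maximal destabilizing subsheaf $\cG$ of a bundle $\cE$ is a direct summand, because $\Ext^1(\cE/\cG,\cG) \cong \Hom(\cG,\cE/\cG)^*=0$. So simple bundles are semistable. This gives the first vanishing, and Serre duality gives the second.

(2) Otherwise a twist $\cE$ of the bundle has degree two. Two independent sections of $\cE$ cannot trivialize it, so some nonzero section vanishes at a point $p$. By semistability, the quotient of $\cE$ by $\cO_X(p)$ is a line bundle $\cL$ of degree one. The extension does not split, so $\Hom(\cO_X(p),\cL) \neq 0$ by Serre duality. Then $\cE \to \cL \cong \cO_X(p) \to \cE$ is a nonscalar endomorphism.
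\end{proof}

\section{Proof of the classification}

\subsection{Existence of mutations}

\begin{lemma} \label{lem.mutation}
Let $\cE,\cF$ be simple bundles with $\Hom(\cF,\cE)=0$. Put $\cP=\Hom(\cE,\cF) \otimes \cE$, and suppose the evaluation map $\epsilon \colon \cP \to \cF$ has nonzero kernel $\cK$. Then $\cK$ is a simple bundle, $\epsilon$ is surjective, and the dual of the evaluation sequence $0 \to \cK \to \cP \to \cF \to 0$ is again an evaluation sequence.
\end{lemma}

\begin{proof}
As $\cE$ is simple, the first of the maps
$$
\epsilon_* \colon \Hom(\cE,\cP) \to \Hom(\cE,\cF), \qquad
\epsilon^* \colon \Ext^1(\cF,\cE) \to \Ext^1(\cP,\cE)
$$
is bijective. The second is its Serre dual, so is bijective too.

Let $\cI$ be the image of $\epsilon$. Since $\Ext^2(\cF/\cI,\cK)=0$, every extension of $\cI$ by $\cK$ is pulled back from an extension of $\cF$ by $\cK$. So there is a commutative diagram with exact rows, whose vertical maps we regard as inclusions:
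$$
\begin{CD}
0 @>>> \cK @>>> \cP @>{\epsilon}>> \cI @>>> 0 \\
@. @| @VVV @VVV @. \\
0 @>>> \cK @>>> \cM @>{q}>> \cF @>>> 0 .
\end{CD}
$$
In the exact sequence
$$
\Hom(\cM,\cE) \longrightarrow \Hom(\cK,\cE) \longrightarrow \Ext^1(\cF,\cE) \overset{q^*}{\longrightarrow} \Ext^1(\cM,\cE),
$$
the map $q^*$ is injective, because following it by restriction to $\cP$ gives $\epsilon^*$. As $\Hom(\cF,\cE)=0$, restriction is therefore an isomorphism
\begin{equation} \label{eqn.restrict}
\Hom(\cM,\cE) \overset{\sim}{\longrightarrow} \Hom(\cK,\cE).
\end{equation}

Now let $f \in \End \cK$. Since $\cP$ is a sum of copies of $\cE$, (\ref{eqn.restrict}) extends $f$ to a map $g \colon \cM \to \cP$. The composite $\epsilon g$ kills $\cK$, so it induces an endomorphism of the simple bundle $\cF$. That is,
$$
\epsilon g=\lambda q \quad \text{for some } \lambda \in k .
$$
Restricting to $\cP$ gives $\epsilon \circ (g|_{\cP}-\lambda \id)=0$, whence $g|_{\cP}=\lambda \id$ by the injectivity of $\epsilon_*$. So $f=\lambda \id$, and $\cK$ is simple. It is a bundle because it is a subsheaf of $\cP$.

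For $f=\id$ we get $\lambda=1$, since $\cK \neq 0$. Then $\epsilon g=q$, so $\epsilon$ is surjective and $\cM=\cP$. Finally, (\ref{eqn.restrict}) now says that $\Hom(\cE^*,\cP^*) \to \Hom(\cE^*,\cK^*)$ is bijective, which is the last assertion.
\end{proof}

\subsection{A uniform criterion}
We keep the notation of Theorem \ref{thm.main} and set
$$
D(x,y)=dxy-x^2-y^2 .
$$
If $x+z=dy$, then
\begin{equation} \label{eqn.cassini}
D(x,y)=xz-y^2=D(y,z).
\end{equation}

\begin{theorem} \label{thm.uniform}
The pair $(\cE_{-1},\cE_0)$ extends to a two-periodic elliptic helix if and only if $D(r_{-1},r_0) \geq 0$.
\end{theorem}

\begin{proof}
Suppose the pair extends to a helix $(\cE_i)$, and let $r_i=\rk \cE_i$. In (\ref{eqn.helix}) we have $n_i=\chi(\cE_i,\cE_{i+1})$. Applying $\chi(\cE_i,-)$ to that sequence gives $n_i-n_{i-1}=0$, so $n_i=d$ and $r_{i-1}+r_{i+1}=dr_i$ for all $i$. By (\ref{eqn.cassini}),
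$$
D(r_{-1},r_0)=r_{i-1}r_{i+1}-r_i^2 \quad \text{for all } i .
$$
The $r_i$ are nonnegative integers, so we may choose $i$ with $r_i$ least. The right-hand side is then nonnegative.

For the converse, call a pair of simple bundles $(\cE,\cF)$ {\it admissible} if $\chi(\cE,\cF)=d$ and $D(\rk \cE,\rk \cF) \geq 0$. By Lemma \ref{lem.standard}(1) and our assumption, $d>0$ and both $(\cE_{-1},\cE_0)$ and $(\cE_0^*,\cE_{-1}^*)$ are admissible.

Let $(\cE,\cF)$ be admissible, with ranks $y$ and $z$. Then $\mu(\cE)<\mu(\cF)$, so $\Hom(\cF,\cE)=0$ and $\dim \Hom(\cE,\cF)=d$. Put $x=dy-z$. By (\ref{eqn.cassini}),
$$
xz=y^2+D(y,z)>0 .
$$
Hence $dy>z$, so the evaluation map $\cE^{\oplus d} \to \cF$ has a nonzero kernel $\cK$. By Lemma \ref{lem.mutation}, this map is surjective and $\cK$ is a simple bundle, necessarily of rank $x$. The pair $(\cK,\cE)$ is again admissible, because $\chi(\cK,\cE)=-\chi(\cF,\cE)=d$ and $D(x,y)=D(y,z)$.

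An admissible pair can therefore be mutated to the left indefinitely. Starting from $(\cE_{-1},\cE_0)$, we obtain simple bundles $\cE_{-2},\cE_{-3},\ldots$ and evaluation sequences (\ref{eqn.helix}) for $i<0$. Starting from $(\cE_0^*,\cE_{-1}^*)$, we obtain simple bundles, which we write as $\cE_1^*,\cE_2^*,\ldots$, and evaluation sequences
$$
0 \longrightarrow \cE_{i+1}^* \longrightarrow (\cE_i^*)^{\oplus d} \longrightarrow \cE_{i-1}^* \longrightarrow 0 \qquad (i \geq 0).
$$
By the last assertion of Lemma \ref{lem.mutation}, their duals are evaluation sequences (\ref{eqn.helix}) for $i \geq 0$. The slopes of the $\cE_i$ increase strictly with $i$, so $\Ext^1(\cE_i,\cE_j)=0$ for $i<j$ by Lemma \ref{lem.standard}(1). Thus $(\cE_i)$ is a helix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We must show that
$$
D:=D(r_{-1},r_0)=(d-2)r_{-1}r_0-(r_{-1}-r_0)^2
$$
is nonnegative exactly in the two listed cases. It is zero in the first and positive in the second. Conversely, suppose $D \geq 0$, so that $d \geq 2$.

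If $d=2$, then $r_{-1}=r_0$ and $2=\chi(\cE_{-1},\cE_0)=r_0(d_0-d_{-1})$. Were $r_0=2$, one of the two degrees would be even, contrary to Lemma \ref{lem.standard}(2). So both ranks are $1$ and $d_0=d_{-1}+2$.

If $d>2$, then $t^2-dt+1$ has no rational root, the only candidates being $\pm 1$. Its value at $r_{-1}/r_0$ is $-D/r_0^2$, so $D \neq 0$, and hence $D>0$.
\end{proof}

\begin{remark}
For $d>2$, the inequality $D>0$ says that $r_{-1}/r_0$ lies strictly between the roots $(d \pm \sqrt{d^2-4})/2$ of $t^2-dt+1$. This is the form of the condition given in \cite[Theorem 3.1]{two}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ati} M. F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

\bibitem{bp} A. I. Bondal and A. E. Polishchuk, {\it Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. {\bf 42} (1994), 219--260.

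\bibitem{CN} D. Chan and A. Nyman, {\it Morphisms to noncommutative projective lines}, Proc. Amer. Math. Soc. {\bf 149} (2021).

\bibitem{morph} D. Chan and A. Nyman, {\it Noncommutative linear systems and noncommutative elliptic curves}, arXiv:2211.12465.

\bibitem{two} D. Chan and A. Nyman, {\it Two-periodic elliptic helices: classification and geometry}, arXiv:2511.09825.

\bibitem{three} D. Chan and A. Nyman, {\it Three-periodic helices on elliptic curves and their associated regular algebras}, arXiv:2604.21900.

\bibitem{hr} D. Happel and C. M. Ringel, {\it Tilted algebras}, Trans. Amer. Math. Soc. {\bf 274} (1982), 399--443.

\bibitem{kul} S. A. Kuleshov, {\it Construction of bundles on an elliptic curve}, in: Helices and Vector Bundles: Seminaire Rudakov, London Math. Soc. Lecture Note Ser. {\bf 148}, Cambridge Univ. Press, 1990.

\bibitem{st} P. Seidel and R. Thomas, {\it Braid group actions on derived categories of coherent sheaves}, Duke Math. J. {\bf 108} (2001), 37--108.

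\end{thebibliography}

\end{document}
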